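\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem,slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kr}[2]{\mathopen{<}#1\,|\,#2\mathclose{>}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Lloc}{L^2_{\mathrm{loc,t}}}
\newcommand{\Lpc}{L^2_{\mathrm{pc}}}
\newcommand{\Lfc}{L^2_{\mathrm{fc}}}
\newcommand{\Ltc}{L^2_{\mathrm{tc}}}
\newcommand{\Vtc}{V_{\mathrm{tc}}}
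\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Green's Operators from Hyperbolicity Alone]{Causal Green's Operators for the Dynamical Wave Equation from Hyperbolicity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cauchy problem for the dynamical wave equation of a causal fermion system is considered. It is shown that the hyperbolicity condition yields global weak solutions and causal Green's operators, with no need for shielding or a finite time range. The Green's operators are adjoint to each other, they invert the wave operator on all test wave functions, and the causal fundamental solution is positive. The proof embeds all surface layers into one Hilbert space; such an embedding exists precisely when the hyperbolicity condition holds. Uniqueness, on the other hand, is disproved. For a kernel of finite time range and a non-zero test space, retarded weak solutions are never unique, not even modulo the orthogonal complement of the test space.
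\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a causal fermion system (see the textbook~\cite{intro}), the role of the Dirac equation is taken by the \emph{dynamical wave equation}
\[ (Q\psi)(x) := \int_M Q(x,y)\,\psi(y)\,d\rho(y) = w(x)\:, \]
a linear integral equation with a symmetric kernel. It was derived by Finster, Kamran and Oppio~\cite{FKO}, who also analyzed its Cauchy problem with energy methods. The energy is a surface layer integral~$\la\psi|\psi\ra^t$. Their \emph{hyperbolicity condition} asks that it dominate the $L^2$-norm of~$\psi$ in the surface layer, for all~$\psi$ in a space~$V$ of ``macroscopic'' wave functions. This gives weak solutions in time strips. For global solutions and Green's operators they assume in addition a \emph{finite time range} and a \emph{shielding condition} \cite[Proposition~6.15]{FKO}. Even then, the exact sequence, the formula for the scalar product and the adjointness of the Green's operators \cite[Theorem~6.19, Proposition~6.22, Lemma~6.23]{FKO} concern only those inhomogeneities whose advanced and retarded solutions lie in~$V$. The last two results also require cutoff operators acting on~$V$.

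Here we determine what follows from hyperbolicity alone. The obstacle is that~$V$ is in general neither dense nor invariant under multiplication by cutoff functions. Therefore, solutions in different strips need not fit together. Instead of gluing solutions, we glue the Hilbert spaces of Cauchy data. We construct one Hilbert space~$\X$ which contains all of them isometrically, and in which the wave equation becomes an ordinary differential equation with zero generator. Such a \emph{conservative realization} exists if and only if the hyperbolicity condition holds, with the same constant (Theorem~\ref{thmreal}). No density, regularity or localization property of~$V$ enters.

As a consequence, the Cauchy problem has a global weak solution for arbitrary data of finite energy (Theorem~\ref{thmcauchy}). Our main result (Theorem~\ref{thmgreen}) provides retarded and advanced Green's operators with
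\[ s^\wedge Q\phi = s^\vee Q\phi = -\phi\:,\qquad (s^\wedge)^* = s^\vee\:,\qquad k := \tfrac{i}{2}\,(s^\vee - s^\wedge) \geq 0\:. \]
The first relation holds for \emph{all} test wave functions, and the other two hold on \emph{all} inhomogeneities which are integrable in time. The kernel may have infinite range, and the surface layers may have tails. Apart from hyperbolicity we need only two integrability conditions which make the weak equation meaningful; both are automatic in the setting of~\cite{FKO}. We also obtain an exact sequence in which the kernel of~$k$ is described intrinsically (Theorem~\ref{thmexact}).

One would like to add that the retarded solution is unique. For strong solutions in~$V$ this is true \cite[Corollary~6.10]{FKO}. For weak solutions it was suggested in~\cite[Section~6.2]{FKO} that the ambiguity is confined to microscopic fluctuations. We prove that, for a finite time range, the ambiguity is \emph{always} present and is always detected by a test wave function (Theorem~\ref{thmnonunique}).

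Let us compare with other work. Shielding goes back to Dappiaggi and Finster~\cite{DF}. For the linearized field equations, Finster and Kraus~\cite{FK} avoid it by gluing local solutions. Their method needs no global foliation and controls spatial supports, but it assumes compact range and makes it necessary to adjust the test space. We keep the whole test space and obtain adjointness and positivity. Finster and Fischer~\cite{FF} solve the dynamical wave equation in time strips, using the positivity of second variations. Nonlocal perturbations of hyperbolic differential operators are treated in~\cite{fewster, FMS}. We do not discuss spatial supports. Indeed, our hypotheses are met by the Schr\"odinger operator and thus cannot imply finite propagation speed.

Several ideas are borrowed. The energy is viewed as a storage function in the sense of Willems~\cite{willems}. Our gluing step is a ``lurking isometry'' argument (see~\cite{AM}), combined with the usual scheme for unitary dilations~\cite{SNF}. That a nested family of estimates yields a causal operator is known from interpolation in nest algebras~\cite{arveson, anoussis, KMT}. A related extension problem for the Weyl relations was studied by J{\o}rgensen and Muhly~\cite{JM}. For the link between positive commutators and positive differences of propagators see~\cite{vasy}. Our proofs do not rely on the theorems of these works.

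Section~\ref{secprelim} fixes the setting, and Section~\ref{secreal} constructs the conservative realization. Global solutions, Green's operators and the exact sequence are the subject of Section~\ref{secgreen}. Non-uniqueness is proved in Section~\ref{secnonunique}. The two examples in Section~\ref{secex} satisfy our hypotheses but not those of~\cite{FKO}.

\section{Preliminaries} \label{secprelim}
\subsection{Wave Functions and Global Foliations}
Let~$(M,\rho)$ be the spacetime of a causal fermion system. Each spin space~$S_x$ has an indefinite inner product, which the Euclidean sign operator turns into a scalar product. We denote the resulting Hilbert space~$L^2(M,SM)$ by~$(H,(.|.))$ and the pointwise action of the sign operator by~$\E$. The \emph{Krein inner product}
\[ \kr{\psi}{\phi} := (\psi\,|\,\E\phi) \]
is used whenever~$|\psi(x)|\,|\phi(x)|$ is integrable. Inner products are antilinear in the first argument. We only need that~$\rho$ is $\sigma$-finite, that~$H$ is separable and that~$\E$ is a pointwise selfadjoint involution.

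\begin{Def}
A {\bf global foliation} is a family~$\eta_t=\int_{-\infty}^t\theta_s\,ds$, where~$\theta\geq0$ is measurable on~$\R\times M$ and~$\int_\R\theta_t(x)\,dt=1$ for all~$x$. Its layers have {\bf finite thickness} if for every~$t$ there are~$t_-<t<t_+$ with
\[ \eta_{t_-}\,(1-\eta_t)=0=\eta_t\,(1-\eta_{t_+})\:. \]
\end{Def}
\noindent
Finite thickness is our reading of condition~(iii) in~\cite[Definition~6.4]{FKO}. We assume it only where stated. For a compact interval~$I=[t_0,t_1]$ we set~$\eta_I=\eta_{t_1}-\eta_{t_0}$ and
\[ |\psi|_t := \big\|\sqrt{\theta_t}\,\psi\big\|\:,\qquad \|\psi\|_I^2 := \int_I|\psi|_t^2\,dt=\int_M\eta_I\,|\psi(x)|^2\,d\rho(x)\:. \]
The seminorms~$\|.\|_I$ define the Fr\'echet space~$\Lloc$. Its subspaces~$\Lpc$ and~$\Lfc$ of \emph{past} and \emph{future compact} wave functions are defined by~$\eta_t\psi=0$ and~$(1-\eta_t)\psi=0$ for some~$t$, respectively. We set~$\Ltc=\Lpc\cap\Lfc$. The Krein inner product pairs~$\Lpc$ with~$\Lfc$ and~$\Ltc$ with~$\Lloc$. For layers of finite thickness,
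\beq \label{thick}
\{\eta_I>0\}\subset\{\eta_{I'}=1\}\qquad\text{with}\qquad I'=[(t_0)_-,(t_1)_+]\:,
\eeq
so that~$\Ltc$ is the dual space of~$\Lloc$.

\subsection{The Energy Identity and the Hyperbolicity Condition}
We are given a subspace~$V\subset\Lloc$ and a linear operator~$Q:V\to\Lloc$ (called~$C^{\mathrm{vary}}_{\mathrm{loc,t}}$ and~$Q^{\mathrm{dyn}}$ in~\cite{FKO}). For a symmetric kernel, the softened surface layer integral is
\beq \label{osi}
\la\psi|\phi\ra^t=-2i\,\Big(\kr{\eta_t\psi}{Q\,(1-\eta_t)\phi}-\kr{(1-\eta_t)\psi}{Q\,\eta_t\phi}\Big)\:.
\eeq
Whenever the integrals converge absolutely, subtracting these expressions at two times gives the \emph{energy identity}
\beq \label{enid}
\la\psi|\phi\ra^{t_1}-\la\psi|\phi\ra^{t_0}=-2i\,\Big(\kr{\psi}{\eta_I\,Q\phi}-\kr{Q\psi}{\eta_I\,\phi}\Big)\:.
\eeq
In general, we assume only that Hermitian forms~$\la.|.\ra^t$ on~$V$ satisfying~\eqref{enid} are given. With the abbreviation
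\[ \widehat{w}(t):=-2i\,\sqrt{\theta_t}\;\E w\:,\qquad\text{so that}\qquad\|\widehat w(t)\|=2\,|w|_t\:, \]
the energy identity reads
\beq \label{enid2}
\frac{d}{dt}\,\la\psi|\phi\ra^t=\big(\sqrt{\theta_t}\,\psi\,\big|\,\widehat{Q\phi}(t)\big)+\big(\widehat{Q\psi}(t)\,\big|\,\sqrt{\theta_t}\,\phi\big)\:.
\eeq

\begin{Def} \label{defhyp}
Let~$C:\R\to(0,\infty)$ be measurable, with~$C$ and~$1/C$ locally bounded. The {\bf hyperbolicity condition} holds with bound~$C$ if for every~$\psi\in V$,
\beq \label{hyp}
|\psi|_t^2\leq C(t)^2\,\la\psi|\psi\ra^t\qquad\text{for almost all~$t$}\:.
\eeq
\end{Def}
\noindent
This is implied by~\cite[Definition~6.8]{FKO}. By continuity in~$t$, all the forms are then positive semi-definite. We denote their seminorms by~$\|.\|^t$. Dividing out the null space and completing gives the Hilbert space~$\Hs_t$ of \emph{Cauchy data} at time~$t$.

The following special case is the setting of~\cite[Definition~6.6]{FKO}.
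\begin{Def} \label{defrange}
The operator~$Q$ has {\bf finite time range} if the layers have finite thickness, $Q$ acts on all of~$\Lloc$, there is~$r>0$ with
\[ \eta_{t-r}\,Q\,(1-\eta_t)=0=(1-\eta_{t+r})\,Q\,\eta_t\qquad\text{for all~$t$}\:, \]
$Q$ is symmetric for the two pairings mentioned before~\eqref{thick}, and the forms are given by~\eqref{osi}.
\end{Def}
\noindent
In this case~$Q$ preserves~$\Lpc$ and~$\Lfc$, and~\eqref{enid} holds on all of~$\Lloc$. By symmetry and the closed graph theorem, $Q$ is continuous on~$\Lloc$. Hence so are the forms~\eqref{osi}.

\subsection{Inhomogeneities and Test Wave Functions}
We define the spaces of \emph{inhomogeneities} and of \emph{test wave functions} by
\begin{align*}
Y&:=\Big\{w\in\Lloc\;\Big|\;\|w\|_Y:=\int_\R C(t)\,|w|_t\,dt<\infty\Big\}\\
V_0&:=\Big\{\phi\in V\;\Big|\;Q\phi\in Y\text{ and }\lim_{t\to\pm\infty}\|\phi\|^t=0\Big\}\:.
\end{align*}
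Clearly, $\Ltc\subset Y$. For a finite time range, $V_0$ contains~$\Vtc:=V\cap\Ltc$, and hence the compactly supported test wave functions of~\cite{FKO}. In Section~\ref{secgreen} we assume that
\beq \label{tails}
\text{there is a strictly positive~$\gamma\in L^2(M,d\rho)$ with}\quad\int_\R C(t)\,|\gamma|_t\,dt<\infty\:.
\eeq
For layers of finite thickness this always holds: the sets~$\{\eta_{[-n,n]}=1\}$ cover~$M$, and one adds up small multiples of positive $L^2$-functions on these sets.

Let~$Y'$ be the space of wave functions~$\psi$ for which there is~$c$ with~$\int|w|\,|\psi|\,d\rho\leq c\,\|w\|_Y$ for all~$w\in Y$. By~\eqref{tails}, an element of~$Y'$ is determined by its pairings with~$Y$. If~$\Psi:\R\to H$ is measurable and~$\|\Psi(t)\|\leq c\,C(t)$, we define its \emph{average over the surface layers} by
\[ (\av\Psi)(x):=\int_\R\sqrt{\theta_t(x)}\;\Psi(t)(x)\,dt\:. \]
Tonelli's theorem and the Schwarz inequality give~$\int|w|\,|\av\Psi|\,d\rho\leq\int|w|_t\,\|\Psi(t)\|\,dt$. Applied to~$\gamma$, the same estimate shows that the integral defining~$\av\Psi$ converges absolutely almost everywhere. Thus~$\av\Psi\in Y'$, and
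\beq \label{pair}
\int_\R\big(\widehat w(t)\,\big|\,\Psi(t)\big)\,dt=2i\,\kr{w}{\av\Psi}\qquad\text{for~$w\in Y$}\:.
\eeq
Note that~$\av(\sqrt{\theta_t}\,\psi)=\psi$. In particular, \eqref{hyp} implies that~$V_0\subset Y'$. We call~$\psi\in Y'$ a \emph{global weak solution} of~$Q\psi=w\in Y$ if
\beq \label{weak}
\kr{Q\phi}{\psi}=\kr{\phi}{w}\qquad\text{for all~$\phi\in V_0$}\:.
\eeq

\section{Embedding the Surface Layers into One Hilbert Space} \label{secreal}
\subsection{Conservative Realizations}
A family of operators~$B_t$ is called measurable if~$t\mapsto B_ta$ and~$t\mapsto B_t^*g$ are strongly measurable for all vectors~$a$ and~$g$.

\begin{Def} \label{defreal}
A {\bf conservative realization} with bound~$C$ consists of a Hilbert space~$\X$, a measurable family of operators~$B_t:\X\to H$ with~$\|B_t\|\leq C(t)$, and linear maps~$\xi_t:V\to\X$, such that for every~$\phi\in V$,
\begin{enumerate}[label=\rm(\alph*),leftmargin=2.5em]
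\item $\|\xi_t\phi\|^2=\la\phi|\phi\ra^t$ for all~$t$,
\item $\xi_t\phi-\xi_s\phi=\int_s^tB_\tau^*\,\widehat{Q\phi}(\tau)\,d\tau$ for all~$s<t$,
\item $B_t\,\xi_t\phi=\sqrt{\theta_t}\,\phi$ for almost all~$t$.
\end{enumerate}
\end{Def}
\noindent
By~(a), every~$\xi_t$ extends to an isometry~$\Hs_t\to\X$. By~(b), a strong solution of the homogeneous equation is represented by a time-independent vector.

\begin{Thm} \label{thmreal} {\bf (existence of realizations)}
A conservative realization with bound~$C$ exists if and only if the hyperbolicity condition holds with bound~$C$.
\end{Thm}

Necessity is immediate from~(a) and~(c). For sufficiency, we apply the next proposition to
\[ u_\phi=C^{-1}\sqrt{\theta_t}\,\phi\:,\qquad f_\phi=C\,\widehat{Q\phi}\:,\qquad E_t=\la.|.\ra^t \]
(see~\eqref{enid2} and~\eqref{hyp}), and multiply the resulting operators~$B_t$ by~$C(t)$.

\begin{Prp} \label{prpabstract}
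Let~$V$ be any complex vector space and~$\phi\mapsto u_\phi,f_\phi\in L^2_{\mathrm{loc}}(\R,H)$ linear maps. Let~$E_t$ be Hermitian forms on~$V$ whose quadratic forms satisfy
\beq \label{abs}
E_t(\phi)-E_s(\phi)=2\re\int_s^t(u_\phi|f_\phi)\,d\tau\:,\qquad\|u_\phi(t)\|^2\leq E_t(\phi)\quad\text{a.e.}
\eeq
Then there are a Hilbert space~$\X$, a measurable family of contractions~$B_t:\X\to H$ and linear maps~$\xi_t:V\to\X$ with
\[ \|\xi_t\phi\|^2=E_t(\phi)\:,\qquad\xi_t\phi-\xi_s\phi=\int_s^tB_\tau^*f_\phi(\tau)\,d\tau\:,\qquad B_t\,\xi_t\phi=u_\phi(t)\quad\text{a.e.} \]
\end{Prp}

The rest of this section is devoted to the proof. We omit the subscript~$\phi$, and write~$\Hs_t$ for the Hilbert space defined by~$E_t$ and~$[\phi]_t$ for the class of~$\phi$ in it.

\subsection{A Single Time Step}
\begin{Lemma} \label{lemmastep}
Let~$\Delta=[s,s+h]$ with~$0<h\leq1$. There are operators~$\beta:\Hs_s\to L^2(\Delta,H)$ and~$D,R,R'$ on~$L^2(\Delta,H)$ with
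\[ \|\beta\|^2\leq(1+\sqrt h)\,h\:,\qquad\|D\|\leq\sqrt2\,h^{3/4}\:,\qquad\|R\|,\|R'\|\leq\sqrt5\,h^{3/8} \]
such that for all~$\phi\in V$, with~$u$ and~$f$ restricted to~$\Delta$,
\begin{gather}
u=\beta\,[\phi]_s+Df \label{step1}\\
\big\|[\phi]_s+\beta^*f\big\|^2+\|Rf\|^2=\big\|[\phi]_{s+h}\big\|^2+\|R'f\|^2\:. \label{step2}
\end{gather}
\end{Lemma}
\begin{proof}
By~\eqref{abs}, $|\frac{d}{dt}E_t|\leq2\sqrt{E_t}\,\|f(t)\|$. Differentiating~$\sqrt{E_t+\varepsilon}$ and letting~$\varepsilon\searrow0$, we get~$\sqrt{E_t}\leq\sqrt{E_s}+\sqrt h\,\|f\|$ on~$\Delta$, where~$\|f\|$ is the norm in~$L^2(\Delta,H)$. Hence~$\|u\|\leq\sqrt{hE_s}+h\,\|f\|$, and therefore
\[ \|u\|^2\leq(1+\sqrt h)\,\big(h\,E_s+h^{3/2}\,\|f\|^2\big)\:. \]
Thus the map~$(h^{1/2}[\phi]_s,\,h^{3/4}f)\mapsto u$ is well-defined on a subspace of~$\Hs_s\oplus L^2(\Delta,H)$, and its norm is at most~$(1+\sqrt h)^{1/2}$. We extend it by continuity, and by zero on the orthogonal complement. This gives~\eqref{step1} together with the bounds for~$\beta$ and~$D$.

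Substituting~\eqref{step1} into~\eqref{abs}, we obtain
\[ E_{s+h}=\big\|[\phi]_s+\beta^*f\big\|^2+(f\,|\,Tf)\qquad\text{with}\qquad T:=D+D^*-\beta\beta^*\:. \]
The operator~$T$ is selfadjoint and~$\|T\|\leq5h^{3/4}$. We let~$R$ and~$R'$ be the square roots of its positive and negative parts.
\end{proof}

\subsection{Gluing the Time Steps}
Given~$n\in\N$, we set~$h=1/n$ and~$\Delta_j=[jh,(j+1)h]$ for~$-n^2\leq j<n^2$. The objects of Lemma~\ref{lemmastep} for~$\Delta_j$, as well as restrictions to~$\Delta_j$, carry an index~$j$. We also write~$\X_j=\Hs_{jh}$, $x_j=[\phi]_{jh}$ and~$H_j=L^2(\Delta_j,H)$.

According to~\eqref{step2}, the assignment
\[ \big(x_j+\beta_j^*f_j,\;R_jf_j\big)\longmapsto\big(x_{j+1},\;R_j'f_j\big) \]
defines an isometry from a closed subspace of~$\X_j\oplus H_j$ onto a closed subspace of~$\X_{j+1}\oplus H_j$. Let~$Z_j'$ be the orthogonal complement of its domain and~$Z_j$ that of its range. Using the identity on these complements, we extend it to a unitary operator
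\[ U_j:\X_j\oplus A_j\to\X_{j+1}\oplus A_j'\:,\qquad A_j:=H_j\oplus Z_j\:,\quad A_j':=H_j\oplus Z_j'\:. \]
The operators~$U_j$, extended by the identity on all other summands, identify the Hilbert spaces
\[ \Big(\bigoplus_{l<j}A_l'\Big)\oplus\X_j\oplus\Big(\bigoplus_{l\geq j}A_l\Big)\:,\qquad-n^2\leq j\leq n^2\:, \]
with a single space~$\X^{(n)}$. In this space the~$A_l$ are mutually orthogonal (take~$j=-n^2$), and so are the~$A_l'$ (take~$j=n^2$). Moreover,
\[ x_{l+1}-x_l-\beta_l^*f_l=R_lf_l-R_l'f_l\qquad\text{with}\qquad R_lf_l\in A_l\:,\quad R_l'f_l\in A_l'\:. \]
Summing over~$l$ and using the orthogonality, we find
\beq \label{glue}
\Big\|x_m-x_j-\sum_{l=j}^{m-1}\beta_l^*f_l\Big\|\leq2\sqrt5\,h^{3/8}\,\|f\|_{L^2([jh,mh],H)}\:.
\eeq

For~$g\in L^2(\R,H)$ with compact support we set~$b_n(g)=\sum_j\beta_j^*g_j\in\X^{(n)}$. Let~$G_n$ be the step function formed by the mean values of~$\|g(t)\|^2$ on the intervals~$\Delta_j$. Then~$G_n\to\|g(.)\|^2$ in~$L^1$, with supports in a fixed compact set. Hence
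\beq \label{bbound}
\sum_j\|\beta_j^*g_j\|\leq(1+\sqrt h)^{1/2}\int_\R\sqrt{G_n}\,dt\;\xrightarrow{\;n\to\infty\;}\;\|g\|_{L^1}\:.
\eeq

\subsection{The Limit of Small Time Steps}
\begin{proof}[Proof of Proposition~\ref{prpabstract}]
We fix a free ultrafilter on~$\N$ and let~$\X$ be the ultraproduct of the spaces~$\X^{(n)}$. Thus~$\X$ is the Hilbert space of bounded sequences modulo null sequences, the scalar product being the limit along the ultrafilter. We set~$j(t)=\lfloor nt\rfloor$ and define
\[ \xi_t\phi:=\big(x_{j(t)}\big)_n\:,\qquad b(g):=\big(b_n(g)\big)_n\:. \]
Since~$E_t(\phi)$ is continuous in~$t$, we have~$\|\xi_t\phi\|^2=E_t(\phi)$. By~\eqref{bbound}, $b$ extends to a contraction from~$L^1(\R,H)$ to a separable closed subspace~$\X_0\subset\X$. In~\eqref{glue}, the incomplete intervals at~$s$ and~$t$ contribute~$O(\sqrt h)$. Therefore,
\beq \label{limb}
\xi_t\phi-\xi_s\phi=b\big(\chi_{[s,t]}\,f\big)\:.
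\eeq

For~$a\in\X_0$ and~$e\in H$, the functional~$\zeta\mapsto(a\,|\,b(\zeta e))$ on~$L^1(\R)$ is represented by a function bounded by~$\|a\|\,\|e\|$. We let~$a$ and~$e$ run through countable dense $\mathbb{Q}[i]$-subspaces and discard one null set. This yields a measurable family of contractions~$B_t:\X_0\to H$ with
\[ b(g)=\int_\R B_t^*\,g(t)\,dt\:. \]
We extend~$B_t$ by zero on~$\X_0^\perp$. In view of~\eqref{limb}, it only remains to show that~$B_t\,\xi_t\phi=u(t)$.

Let~$g\in L^2(\R,H)$ be supported in~$[s,t]$, and set~$\delta=\int_s^t\|f(\tau)\|\,d\tau$. By~\eqref{step1},
\[ \int_\R(g|u)\,d\tau=\sum_j\big(\beta_j^*g_j\,\big|\,x_j\big)+O\big(h^{3/4}\big)\:. \]
By~\eqref{glue} and~\eqref{bbound}, $\|x_j-x_{j(s)}\|\leq\delta+o(1)$ uniformly for~$j(s)\leq j\leq j(t)$. Replacing~$x_j$ by~$x_{j(s)}$ and passing to the limit, we obtain
\[ \Big|\int_s^t\big(g(\tau)\,\big|\,u(\tau)-B_\tau\,\xi_s\phi\big)\,d\tau\Big|\leq\delta\,\|g\|_{L^1}\:. \]
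Hence~$\|u(\tau)-B_\tau\xi_s\phi\|\leq\delta$ for almost all~$\tau\in[s,t]$. Since~$\|\xi_\tau\phi-\xi_s\phi\|\leq\delta$ by~\eqref{limb}, it follows that~$\|u(\tau)-B_\tau\xi_\tau\phi\|\leq2\delta$. Letting intervals with rational endpoints shrink to~$\tau$ completes the proof.
\end{proof}

\section{Global Solutions and Causal Green's Operators} \label{secgreen}
Throughout this section we assume~\eqref{hyp} and~\eqref{tails}, and we fix a conservative realization with bound~$C$.

\subsection{The Cauchy Problem}
For~$w\in\Lloc$ we consider the equation
\beq \label{ode}
\dot X(t)=b_w(t):=B_t^*\,\widehat w(t)
\eeq
for a locally absolutely continuous function~$X:\R\to\X$. Note that~$\|b_w(t)\|\leq2\,C(t)\,|w|_t$, so that~$X$ is bounded if~$w\in Y$. For~$\phi\in V$, the product rule and Definition~\ref{defreal} give
\beq \label{greenform}
\frac{d}{dt}\big(\xi_t\phi\,\big|\,X(t)\big)=\big(\widehat{Q\phi}(t)\,\big|\,B_tX(t)\big)+\big(\sqrt{\theta_t}\,\phi\,\big|\,\widehat w(t)\big)\:.
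\eeq

\begin{Thm} \label{thmcauchy} {\bf (global existence)}
Let~$t_0\in\R$, $\psi_0\in\Hs_{t_0}$ and~$w\in Y$. Let~$X$ solve~\eqref{ode} with~$X(t_0)=\xi_{t_0}\psi_0$, and set~$\psi=\av(BX)$. Then:
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.5em]
\item $\psi$ is a global weak solution of~$Q\psi=w$.
\item For~$I=[t_0,t_1]$, the wave function~$\psi_I:=\eta_I^{-1}\av(\chi_I\,BX)$ on~$\{\eta_I>0\}$ agrees with~$\psi$ on~$\{\eta_I=1\}$. It solves the weak Cauchy problem
\[ \kr{Q\phi}{\eta_I\psi_I}=\kr{\phi}{\eta_Iw}+\frac i2\,\la\phi|\psi_0\ra^{t_0}\quad\text{for all~$\phi\in V$ with~$\|\phi\|^{t_1}=0$}\:. \]
Setting~$T=t_1-t_0$ and~$C_I=\sup_IC$, it satisfies
\[ \|\psi_I\|_I\leq C_I\sqrt T\;\|\psi_0\|^{t_0}+\frac4\pi\,C_I^2\,T\,\|w\|_I\:. \]
\item If there is a strong solution in~$V$ with data~$\psi_0$ and~$w$, then it coincides with~$\psi$.
\end{enumerate}
\end{Thm}
\noindent
For~$\psi_0=0$, the equation in~(ii) contains the weak formulation in~\cite[Definition~6.12]{FKO}. The analogue of~(ii) holds in the past of~$t_0$.
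\begin{proof}
For~(i) we integrate~\eqref{greenform} over~$\R$. The boundary terms vanish because~$X$ is bounded and~$\|\xi_t\phi\|\to0$. By~\eqref{pair}, the result is~\eqref{weak}. Integrating over~$I$ instead gives the equation in~(ii). If~$\eta_I(x)=1$, then~$\theta_t(x)=0$ for almost all~$t\notin I$, and thus~$\psi_I(x)=\psi(x)$. The Schwarz inequality yields
\beq \label{avI}
\big|\av(\chi_I\Psi)(x)\big|^2\leq\eta_I(x)\int_I|\Psi(t)(x)|^2\,dt\:,
\eeq
so that~$\|\psi_I\|_I^2\leq\int_I\|B_tX(t)\|^2\,dt$. On~$I$ we have
\[ \|B_tX(t)\|\leq C_I\,\|\psi_0\|^{t_0}+2\,C_I^2\int_{t_0}^t|w|_s\,ds\:. \]
The estimate follows because the Volterra operator on~$L^2(I)$ has norm~$2T/\pi$. Finally, if~$\phi\in V$ is a strong solution, then~$X(t)=\xi_t\phi$ and~$\psi=\av(\sqrt{\theta_t}\,\phi)=\phi$.
\end{proof}

\subsection{The Green's Operators}
With the sign convention of~\cite{FKO}, we define~$s^\wedge,s^\vee:Y\to Y'$ by
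\beq \label{sdef}
s^\wedge w:=-\av\Big(B_t\int_{-\infty}^tb_w(s)\,ds\Big)\:,\qquad s^\vee w:=\av\Big(B_t\int_t^\infty b_w(s)\,ds\Big)\:.
\eeq
The \emph{causal fundamental solution} is~$k:=\frac i2(s^\vee-s^\wedge)$.

\begin{Thm} \label{thmgreen} {\bf (causal Green's operators)}
For all~$w,w'\in Y$ and~$\phi\in V_0$, the linear operators~\eqref{sdef} have the following properties:
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.5em]
\item $s^\wedge Q\phi=s^\vee Q\phi=-\phi$.
\item $\kr{s^\wedge w}{w'}=\kr{w}{s^\vee w'}$.
\item $s^\wedge w$ and~$s^\vee w$ are global weak solutions of~$Q\psi=-w$.
\item If~$\eta_tw=0$, then~$s^\wedge w$ vanishes on~$\{\eta_t=1\}$. Moreover,
\[ \big|\kr{w'}{s^\wedge w}\big|\leq2\iint_{s<t}C(t)\,|w'|_t\;C(s)\,|w|_s\;ds\,dt\:. \]
\item $\kr{w}{kw}\geq0$, with equality only if~$kw=0$. Hence~$\la kw|kw'\ra:=\kr{w}{kw'}$ is a scalar product on~$k(Y)$.
\item If~$Q$ has finite time range, then~\eqref{sdef} also defines operators
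\[ s^\wedge:\Lpc\to\Lpc\qquad\text{and}\qquad s^\vee:\Lfc\to\Lfc\:. \]
They satisfy~{\rm(ii)} for all~$w\in\Lpc$ and~$w'\in\Lfc$. They satisfy~{\rm(iii)} on their whole domains, with test space~$\Vtc$.
\end{enumerate}
\end{Thm}
\begin{proof}
Since~$\xi_t\phi\to0$ as~$t\to\pm\infty$, Definition~\ref{defreal}~(b) gives
\[ \xi_t\phi=\int_{-\infty}^tb_{Q\phi}\,ds=-\int_t^\infty b_{Q\phi}\,ds\:. \]
Applying~$B_t$ and averaging proves~(i). Next, by~\eqref{pair},
\beq \label{kernels}
\begin{split}
\kr{w'}{s^\wedge w}&=\frac i2\iint_{s<t}\big(b_{w'}(t)\,\big|\,b_w(s)\big)\,ds\,dt\\
\kr{w'}{s^\vee w}&=-\frac i2\iint_{s>t}\big(b_{w'}(t)\,\big|\,b_w(s)\big)\,ds\,dt\:.
\end{split}
\eeq
This implies~(ii) and the estimate in~(iv). Statement~(iii) follows from~(i) and~(ii). If~$\eta_tw=0$, the inner integral defining~$s^\wedge w$ vanishes up to time~$t$. At later times, $\theta$ vanishes on~$\{\eta_t=1\}$. This gives the support statement in~(iv).

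Setting~$\Lambda w:=\frac12\int_\R b_w\,dt$, we read off from~\eqref{sdef}, \eqref{pair} and~\eqref{kernels} that for all~$a\in\X$,
\beq \label{Lambda}
kw=i\av(B\Lambda w)\:,\quad\kr{w}{\av(Ba)}=-i\,(\Lambda w|a)\:,\quad\kr{w'}{kw}=(\Lambda w'|\Lambda w)\:.
\eeq
This proves~(v).

For~(vi), let~$w\in\Lloc$ with~$\eta_tw=0$. Then~$\Psi(\tau):=B_\tau\int_{-\infty}^\tau b_w\,ds$ is locally bounded and vanishes for~$\tau\leq t$. By~\eqref{thick}, on~$\{\eta_I>0\}$ we have~$\av\Psi=\av(\chi_{I'}\Psi)$, which lies in~$H$ by~\eqref{avI}. Hence~$s^\wedge w\in\Lloc$. It vanishes on~$\{\eta_t=1\}\supset\{\eta_{t_-}>0\}$, so it is past compact. The operator~$s^\vee$ is treated in the same way. For~$w\in\Lpc$ and~$w'\in\Lfc$, the double integrals needed for~(ii) extend over a compact triangle, so that the above argument applies. Since~$Q\Vtc\subset\Ltc$, statement~(iii) again follows from~(i) and~(ii).
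\end{proof}

\begin{Remark} \em
The Green's operators of~\cite{FKO} vanish on the orthogonal complement of the test space. In general this is incompatible with~(i). For example, let~$Q=\frac i2\frac d{dx}$ on~$M=\R$, and let~$V$ be spanned by a real function~$0\neq\phi\in C_0^\infty(\R)$. Then~$Q\phi$ is orthogonal to~$V$, whereas~(i) requires~$s^\wedge Q\phi=-\phi$.
\end{Remark}

\subsection{The Exact Sequence}
The Green's operators depend on the realization. The next definition does not.
\begin{Def} \label{deffinite}
A wave function~$\av\Psi$ is a {\bf solution of finite energy} if there are~$c>0$ and antilinear functionals~$\lambda_t$ on~$V$ such that for all~$\phi\in V$,
\[ \|\Psi(t)\|\leq c\,C(t)\:,\qquad|\lambda_t(\phi)|\leq c\,\|\phi\|^t\:,\qquad\lambda_t(\phi)-\lambda_s(\phi)=\int_s^t\big(\widehat{Q\phi}\,\big|\,\Psi\big)\,d\tau\:. \]
We denote the space of these solutions by~$\Sol\subset Y'$ and its annihilator by~$\Sol^\perp\subset Y$.
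\end{Def}
\noindent
Letting~$s\to-\infty$ and~$t\to\infty$, one sees that~$\Sol$ consists of weak solutions of~$Q\psi=0$. In other words, $QV_0\subset\Sol^\perp$. By~\eqref{enid2}, $\Sol$ contains all strong solutions in~$V$.

A weak solution does not determine its inhomogeneity if~$V_0$ is not dense. We therefore work with pairs,
\begin{align*}
\W_0&:=\big\{(-s^\wedge w,\,w)\;\big|\;w\in\Sol^\perp\big\}\\
\W&:=\big\{(-s^\wedge w_1-s^\vee w_2,\;w_1+w_2)\;\big|\;w_1,w_2\in Y\big\}\:.
\end{align*}
We set~$\mathcal{Q}(\psi,w)=w$ and identify~$kw$ with~$(kw,0)\in\W$. By Theorem~\ref{thmgreen}~(i), $\W_0$ contains~$(\phi,Q\phi)$ for every~$\phi\in V_0$. Thus~$\mathcal Q$ extends~$Q|_{V_0}$.

\begin{Thm} \label{thmexact}
On~$\Sol^\perp$ the operators~$s^\wedge$ and~$s^\vee$ coincide, and they are the same for all realizations whose bound is a constant multiple of~$C$. Moreover, for every~$\varepsilon>0$ there is a realization with bound~$(1+\varepsilon)\,C$ for which~$k(Y)$ is a $\sigma(Y',Y)$-dense subspace of~$\Sol$ and the sequence
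\[ 0\longrightarrow\W_0\overset{\mathcal Q}{\longrightarrow}Y\overset{k}{\longrightarrow}\W\overset{\mathcal Q}{\longrightarrow}Y\longrightarrow0 \]
is exact.
\end{Thm}
\begin{proof}
In any realization, $\av(Ba)\in\Sol$ for every~$a\in\X$, as one sees by choosing~$\lambda_t(\phi)=(\xi_t\phi|a)$. In view of~\eqref{Lambda}, it follows that
\beq \label{incl}
k(Y)\subset\Sol\qquad\text{and}\qquad\Sol^\perp\subset\ker k\:.
\eeq
Next, consider two realizations and~$w'\in Y$. Let~$X^1$ and~$X^2$ be the respective solutions of~\eqref{ode} for~$w'$ which vanish at~$+\infty$. By~\eqref{greenform},
\[ \Psi=B^1X^1-B^2X^2\qquad\text{and}\qquad\lambda_t(\phi)=(\xi^1_t\phi|X^1(t))-(\xi^2_t\phi|X^2(t)) \]
satisfy the conditions of Definition~\ref{deffinite}. Hence~$s_1^\vee w'-s_2^\vee w'\in\Sol$. By adjointness, $s_1^\wedge w=s_2^\wedge w$ for all~$w\in\Sol^\perp$. This proves the first statement.

We now construct a realization with~$\ker k=\Sol^\perp$. The normed space~$Y$ is separable because it embeds isometrically into~$L^1(\R,H)$. By the Lindel\"of property, there is a sequence~$\psi_m=\av\Psi_m\in\Sol$ whose annihilator is~$\Sol^\perp$. Let~$\lambda_t^m$ and~$c_m$ be as in Definition~\ref{deffinite}. After rescaling, $\sum_mc_m^2\leq\delta^2$ for a given~$\delta\in(0,1)$. For~$\phi\in V$ and a finitely supported sequence~$z=(z_m)$ we set
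\begin{align*}
u&=\sqrt{\theta_t}\,\phi+\sum\nolimits_mz_m\Psi_m\:,\qquad f=\widehat{Q\phi}\:,\\
E_t&=\la\phi|\phi\ra^t+2\re\sum\nolimits_mz_m\,\lambda_t^m(\phi)+\|z\|_{\ell^2}^2\:.
\end{align*}
Then~$\frac d{dt}E_t=2\re(u|f)$. Writing~$p=\|\phi\|^t$ and~$q=\|z\|_{\ell^2}$, we have
\[ E_t\geq(1-\delta)(p^2+q^2)\:,\qquad\|u\|^2\leq C^2(p+\delta q)^2\leq C^2(1+\delta^2)(p^2+q^2)\:. \]
For small~$\delta$, Proposition~\ref{prpabstract} thus applies to~$u/C'$ and~$C'f$, where~$C'=(1+\varepsilon)\,C$. Restricting to~$z=0$ gives a realization with bound~$C'$. The pair consisting of~$\phi=0$ and the $m$-th unit sequence has~$f=0$. It therefore gives a constant vector~$a_m$ with~$\Psi_m=Ba_m$. If~$kw=0$, then~\eqref{Lambda} shows that~$\Lambda w=0$ and hence~$\kr{w}{\psi_m}=0$ for all~$m$. Together with~\eqref{incl}, this gives~$\ker k=\Sol^\perp$.

This is exactness at the first copy of~$Y$. Since~$k$ is symmetric, it also shows that~$k(Y)$ and~$\Sol$ have the same annihilator, which proves the density. The map~$\mathcal Q$ is injective on~$\W_0$ and maps~$\W$ onto~$Y$ by definition. Finally, a pair in~$\W$ lies in the kernel of~$\mathcal Q$ if and only if~$w_2=-w_1$. In this case it equals~$k(-2iw_1)$.
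\end{proof}

\section{Non-Uniqueness of Weak Solutions} \label{secnonunique}
We now show that, in the setting of~\cite{FKO}, no choice of~$V$ makes the retarded weak solution unique.

\begin{Thm} \label{thmnonunique} {\bf (failure of uniqueness)}
Assume that~$Q$ has finite time range, that the hyperbolicity condition holds and that~$\Vtc\neq\{0\}$. Then there is~$\psi\in\Lpc$ with
\[ \kr{Q\phi}{\psi}=0\quad\text{for all~$\phi\in\Vtc$}\:,\qquad\text{but}\qquad\kr{\phi}{\psi}\neq0\quad\text{for some~$\phi\in\Vtc$}\:. \]
\end{Thm}

The idea is that uniqueness would make a closure of~$\Vtc$ invariant under~$Q$. There~$Q$ would act both as a bounded operator and like a time derivative, which is impossible. We introduce
\begin{align*}
N&:=\big\{w\in\Lpc\;\big|\;\kr{\phi}{w}=0\text{ for all }\phi\in\Vtc\big\}\\
W&:=\big\{\phi\in\Lfc\;\big|\;\kr{\phi}{w}=0\text{ for all }w\in N\big\}\;\supset\;\Vtc\:.
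\end{align*}
By the Hahn--Banach theorem, $W$ lies in the closure of~$\Vtc$ in~$\Lloc$. The forms~\eqref{osi} are continuous, and along a subsequence the norms~$|.|_t$ converge for almost all~$t$. Hence~\eqref{hyp} holds on~$W$. For~$\phi\in W$ and real~$z$, the energy identity gives
\[ \Big|\frac d{dt}\la\phi|\phi\ra^t\Big|=4\,\big|\im\kr{\phi}{\theta_t\,(Q-z)\phi}\big|\leq4\,C(t)\,\|\phi\|^t\,|(Q-z)\phi|_t\:. \]
Since~$\|\phi\|^t$ vanishes for large~$t$, we conclude that for almost all~$t$,
\beq \label{volt}
|\phi|_t\leq2\,C(t)\int_t^\infty C(s)\,\big|(Q-z)\phi\big|_s\,ds\qquad(\phi\in W,\;z\in\R)\:.
\eeq

\begin{Lemma} \label{lemmainv}
If the conclusion of Theorem~\ref{thmnonunique} fails, then~$QW\subset W$.
\end{Lemma}
\begin{proof}
By assumption, every past compact weak solution of the homogeneous equation lies in~$N$. By Theorem~\ref{thmgreen}~(vi), examples of such solutions are~$s^\wedge w$ for~$w\in N$, and~$\chi+s^\wedge Q\chi$ for~$\chi\in\Ltc$. Hence for~$\phi\in W$,
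\[ \kr{s^\vee\phi}{w}=\kr{\phi}{s^\wedge w}=0\:,\qquad\kr{\phi+Qs^\vee\phi}{\chi}=\kr{\phi}{\chi+s^\wedge Q\chi}=0\:. \]
Thus~$S:=-s^\vee$ maps~$W$ to itself, and~$QS\phi=\phi$.

We fix~$\phi\in W$ and choose~$t_1$ with~$(1-\eta_{t_1})\phi=0$. The space
\[ W_1:=\{\chi\in W\;|\;(1-\eta_{t_1})\chi=0\} \]
is closed in~$\Lloc$, because the pairing of its elements with a given~$w\in N$ involves only a fixed time strip. We iterate~\eqref{volt} with~$z=0$. This shows that~$S^n\phi\in W_1$ and that~$\|S^n\phi\|_I\leq c_I^n/(n-1)!$ for all~$n\geq1$ and every compact interval~$I$. Therefore, for~$z\in\R$ the series
\[ \psi_z:=\sum_{n=0}^\infty z^n\,S^{n+1}\phi \]
converges in~$W_1$ and solves~$(Q-z)\psi_z=\phi$. By~\eqref{volt}, the family~$(\psi_z)_{z\in\R}$ is bounded in~$\Lloc$. We now let~$z\to\infty$ and use the equation~$z\psi_z=Q\psi_z-\phi$ together with the continuity of~$Q$. This gives successively
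\[ \psi_z\to0\:,\qquad z\psi_z\to-\phi\:,\qquad z\,(z\psi_z+\phi)=Q(z\psi_z)\to-Q\phi\:. \]
Since~$z\,(z\psi_z+\phi)\in W_1$, it follows that~$Q\phi\in W_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnonunique}]
Assume that the conclusion fails. For~$I=[t_0,t_1]$ we let~$W_I$ be the space of all~$\phi\in W$ with~$\eta_{t_0}\phi=0=(1-\eta_{t_1})\phi$. We claim that~$QW_I\subset W_I$.

Let~$\phi\in W_I$. The proof of Lemma~\ref{lemmainv} shows that~$Q\phi\in W$ and~$(1-\eta_{t_1})\,Q\phi=0$. For~$t\leq t_0$ we have~$\eta_t\phi=0$, and thus~$\la\phi|\phi\ra^t=0$ by~\eqref{osi}. The Schwarz inequality for the form~$\la.|.\ra^t$ on~$W$ yields
\[ 0=\la\chi|\phi\ra^t=-2i\,\kr{\eta_t\chi}{Q\phi}\qquad\text{for all~$\chi\in W$}\:. \]
By Lemma~\ref{lemmainv} we may choose~$\chi=Q^2\phi$. Since~$Q\phi\in\Ltc$, the energy identity then gives
\[ \la Q\phi|Q\phi\ra^t=4\im\kr{\eta_t\,Q\phi}{Q^2\phi}=0\:. \]
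By hyperbolicity, $|Q\phi|_t=0$ for almost all~$t\leq t_0$. This means that~$\eta_{t_0}Q\phi=0$, proving the claim.

On~$W_I$, the norm of~$H$ coincides with~$\|.\|_I$ and dominates all the other seminorms. By continuity of~$Q$, there is~$K$ with~$\|Q\phi\|\leq K\|\phi\|$ on~$W_I$. We apply~\eqref{volt} with~$z=0$ successively to~$\phi,Q\phi,\ldots,Q^{n-1}\phi$. With~$T=t_1-t_0$, we obtain for almost all~$t\in I$
\[ |\phi|_t\leq\frac{(2C_I^2)^n\,T^{n-1}}{(n-1)!}\int_I|Q^n\phi|_s\,ds\leq\frac{(2C_I^2K)^n\,T^{n-\frac12}}{(n-1)!}\,\|\phi\|\;\xrightarrow{\;n\to\infty\;}\;0\:. \]
Hence~$W_I=\{0\}$ for every~$I$. This contradicts~$\Vtc\neq\{0\}$.
\end{proof}

\section{Examples} \label{secex}
The following examples are formulated in the setting of Section~\ref{secprelim}. We do not claim that they arise from minimizers of the causal action.

\subsection{Example: A Kernel of Finite Time Range which is not Shielded}
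Let~$M=\R$ with the Lebesgue measure, $S_x=\C$ and~$\E=1$. We choose~$\eta_t(x)=\sigma(t-x)$, where~$\sigma$ is smooth, increases strictly from zero to one on~$[0,1]$ and is constant elsewhere. Let~$V$ be the space of compactly supported $C^1$-splines of degree two with integer knots. It is spanned by the B-splines~$e_n=e_0(.-n)$. These are locally linearly independent, so there is~$e_0^*\in C_0^\infty((0,1))$ whose translates satisfy~$(e_m^*|e_n)=\delta_{mn}$. We set
\[ P=\sum_ne_n\,(e_n^*|\,.\,)\:,\qquad D=\frac i2\frac d{dx}\:,\qquad Q=DP+(DP)^*-P^*DP\:. \]
The kernel of~$Q$ is symmetric, continuous and bounded, and it vanishes for large~$|x-y|$. On~$V$ we have~$Q=D$, and therefore
\[ \la\phi|\phi\ra^t=4\im(\eta_t\phi\,|\,D\phi)=|\phi|_t^2\:. \]
Thus~$Q$ has finite time range, and the hyperbolicity condition holds with~$C=1$. Theorems~\ref{thmgreen} and~\ref{thmnonunique} both apply.

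\begin{Prp}
This example violates the shielding condition of~\cite[Definition~6.14]{FKO}.
\end{Prp}
\begin{proof}
Let~$h_n$ be the piecewise linear hat function at~$n$. We choose~$g\in C_0^\infty((0,1))$ with~$(h_n|g)=\delta_{n0}$ and set~$w=Dg$. Let~$\tilde\psi_I$ be the solution of~\cite[Theorem~6.13]{FKO} in a large strip~$I=[t_0,t_1]$. By its construction, it is the weak solution which lies in the $\|.\|_I$-closure of the image under~$Q$ of the test functions supported in~$\{\eta_{t_1}=1\}$. This image consists of the linear combinations of those~$h_n$ which are supported in~$\{\eta_{t_1}=1\}$, subject to having integral zero. The last constraint can be met by adding a hat function in the far past, where~$\eta_I=0$. Hence, with~$n$ running through these indices,
\[ \tilde\psi_I=\sum_nc_nh_n\qquad\text{and}\qquad(h_n\,|\,\eta_I\tilde\psi_I)=\delta_{n0}\:. \]
It follows that~$c_0=\|\tilde\psi_I\|_I^2\geq\|h_0\|^{-2}=\frac32$. Moreover,
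\[ c_{n-1}+4c_n+c_{n+1}=0 \]
for all~$n<0$ such that~$\eta_I=1$ on the support of~$h_n$.

If shielding held, then by~\cite[Proposition~6.15]{FKO} these solutions would converge in~$\Lloc$ to a past compact wave function as the strip exhausts~$\R$. The limit would be a linear spline with~$c_0\geq\frac32$ which satisfies the recursion for all~$n<0$. But if~$c_n=0$ for all sufficiently negative~$n$, the recursion forces~$c_0=0$.
\end{proof}

\subsection{Example: The Dirac Operator with a Nonlocal Potential}
Let~$M$ be Minkowski space, $\E=\gamma^0$, $V=C_0^\infty(M,\C^4)$ and
\[ Q=\tfrac12\,\big(i\slashed\partial-m+\mathscr B\big)\:,\qquad(\gamma^0\mathscr B\psi)(s)=\int_\R K(s,s')\,\psi(s')\,ds'\:. \]
Here~$s$ is the time coordinate, and~$K(s,s')=K(s',s)^*$ is a measurable family of operators on~$L^2(\R^3,\C^4)$. We assume that~$\|K(s,s')\|\leq\mu(s-s')$ with a bounded, exponentially decaying function~$\mu$. For cutoffs~$\eta_t$ which depend only on~$s$,
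\[ \la\psi|\psi\ra^t=|\psi|_t^2-i\iint\big(\eta_t(s)-\eta_t(s')\big)\,\big(\psi(s)\,\big|\,K(s,s')\,\psi(s')\big)\,ds\,ds'\:. \]

With the cutoffs~$\eta_t=\sigma(t-s)$ of the previous example, hyperbolicity fails unless~$\mathscr B=0$. Indeed, if~$\eta_t\phi=0$, then~$\la\phi|\phi\ra^t=0$, and the Schwarz inequality gives~$\eta_t\mathscr B\phi=0$. Since~$t$ is arbitrary, $K$ vanishes for~$s<s'$, and by symmetry it vanishes almost everywhere.

Layers with tails remove this obstruction. For~$\eta_t(s)=(1+e^{-\lambda(t-s)})^{-1}$ one has the identity
\[ \big|\eta_t(s)-\eta_t(s')\big|=\frac2\lambda\,\sinh\Big(\frac{\lambda\,|s-s'|}2\Big)\,\sqrt{\theta_t(s)\,\theta_t(s')}\:. \]
By Young's inequality,
\[ \la\psi|\psi\ra^t\geq(1-\vartheta)\,|\psi|_t^2\qquad\text{with}\qquad\vartheta=\frac2\lambda\int_\R\sinh\Big(\frac{\lambda|s|}2\Big)\,\mu(s)\,ds\:. \]
Choosing~$\lambda$ small, we conclude that the hyperbolicity condition holds with a constant bound whenever
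\beq \label{small}
\int_\R|s|\,\mu(s)\,ds<1\:.
\eeq
Condition~\eqref{tails} is met by a Gaussian, and the exponential decay of~$\mu$ and~$\theta$ gives~$V_0=V$. Hence the results of Section~\ref{secgreen} apply, and the weak solutions are distributional solutions.

For a potential of range~$\delta$ bounded by~$\mu_0$, condition~\eqref{small} becomes~$\mu_0\delta^2<1$. This can be compared with the condition~$8e\,\mu_0\delta^2<1$ in~\cite{FMS}, where data are prescribed on a sharp Cauchy surface and the potential need not be symmetric.

\end{document}
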